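\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\shf}[1]{\mathscr{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\av}{av}

\title[Saturated sheaves and quiver varieties]{Saturated Sheaves and Quiver
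Varieties for Compactified Kleinian Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Let $\Gamma\subset\SL_2(\C)$ be a finite group. Gammelgaard showed that framed
torsion-free sheaves on a stack compactifying $\C^2/\Gamma$ are parametrised by
the closed points of a Nakajima quiver variety with a non-generic stability
parameter. We deduce this directly from the classical ADHM theorem on $\P^2$.
Each sheaf on the stack has a unique equivariant lift satisfying one local
condition at the origin, and this condition says exactly that its ADHM datum is
stable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many moduli spaces attached to a Kleinian singularity $\C^2/\Gamma$, with
$\Gamma\subset\SL_2(\C)$ finite, are Nakajima quiver varieties \cite{Nak94} for
the McKay quiver of $\Gamma$. Stability parameters $\theta$ in a certain chamber
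give moduli of $\Gamma$-equivariant framed sheaves on $\P^2$ \cite{VV}. Sheaves
on the singular surface itself appear when $\theta$ degenerates to a parameter
$\theta_0$ on the boundary of that chamber. The varieties in question are
written $\M_{\theta_0}(r,n\delta)$, and we recall them in
Section~\ref{sec:prelim}. For $r=1$ they are the Hilbert schemes of points on
$\C^2/\Gamma$, with their reduced structure \cite{CGGS,CY}. In this paper we
give a short proof of Gammelgaard's description \cite{Gam} of their points for
arbitrary $r$.

Fix $\Gamma$ and integers $r\ge1$, $n\ge0$. Write $\P^2=\C^2\sqcup l_\infty$ and
let $o\in\C^2$ be the origin. Gluing the scheme $\C^2/\Gamma$ to the stack
$[(\P^2\smallsetminus o)/\Gamma]$ along $(\C^2\smallsetminus o)/\Gamma$ gives a
stack $\X$. It contains the divisor $d_\infty=[l_\infty/\Gamma]$, whose ideal
sheaf we call $\shf I_{d_\infty}$.

\begin{definition}
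A \emph{framed sheaf} on $\X$ is a torsion-free coherent sheaf $\shf F$ of rank
$r$ together with an isomorphism
$\shf F|_{d_\infty}\cong\OO_{d_\infty}^{\oplus r}$. We denote by $Y_{r,n}$ the
set of isomorphism classes of framed sheaves with
$\dim H^1(\X,\shf F\otimes\shf I_{d_\infty})=n$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{Gam}}]\label{thm:main}
The sets $Y_{r,n}$ and $\M_{\theta_0}(r,n\delta)(\C)$ are in canonical
bijection.
\end{theorem}

\begin{remark}
The bijection we construct is the one in \cite{Gam}; see
Proposition~\ref{prop:compare}. As there, the statement concerns sets. A moduli
space with point set $Y_{r,n}$ is constructed in \cite{Gam2}, and we make no
claim about its scheme structure.
\end{remark}

Taking invariants sends equivariant sheaves on $\P^2$ to sheaves on $\X$, and
one has to choose a way back. The proof in \cite{Gam} uses the left adjoint,
that is, the pullback, divided by its torsion. The quiver representation so
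obtained need not be $\theta_0$-stable, and it must be compared with other
representations, of several dimension vectors. We use the \emph{right} adjoint.
It creates no torsion, and its image consists of the sheaves $\shf E$ for which
$\Gamma$ acts trivially on $\Ext^1(\OO_o,\shf E)$. We call these sheaves
\emph{saturated}. The group $\Ext^1(\OO_o,\shf E)$ is the kernel of the first
ADHM matrix at the origin, and it follows that saturation is the same as
$\theta_0$-stability. The proof thus consists of three bijections:
\[
\M_{\theta_0}(r,n\delta)(\C)
\;\longleftrightarrow\;
\left\{\begin{matrix}\theta_0\text{-stable}\\ \text{modules}\end{matrix}\right\}
\;\longleftrightarrow\;
\left\{\begin{matrix}\text{saturated framed}\\ \text{sheaves on }\P^2\end{matrix}\right\}
\;\longleftrightarrow\; Y_{r,n}.
\]

Besides standard descent and the McKay dictionary, we quote two results: King's
description of the points of a quiver moduli space, and the non-equivariant ADHM
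theorem. In particular, we do not need the surjectivity of
$\M_\theta(r,n\delta)\to\M_{\theta_0}(r,n\delta)$. In \cite{Gam} this is used to
define the bijection, and it is derived from the irreducibility of quiver
varieties and the stratification of the affine quotient $\M_0$. Nor do we need
to follow morphisms of sheaves through the Beilinson spectral sequence. Two
further inputs of \cite{Gam}, the dimension bound \cite[Proposition A.1]{CGGS}
and the classification of simple modules over preprojective algebras of finite
type, are both replaced by Lemma~\ref{lem:bound}, whose proof does not use the
ADE classification.

A second proof of Theorem~\ref{thm:main} is due to Gammelgaard and Gyenge
\cite{GG}, who obtain it from a more general theorem on noncommutative
projective surfaces; they too work with the left adjoint. Craw and Yamagishi
\cite{CY}, Craw \cite{Craw}, and Bertsch and Gammelgaard \cite{BG} use invariant
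theory to compare non-generic quiver varieties with moduli of modules over
cornered algebras, and so, in framing rank one, with Hilbert and Quot schemes.

Several of our steps have precedents. The stack $\X$ and the functor $D$ of
Section~\ref{sec:stack} come from \cite{Gam}. So does the passage to the stable
summand, there called the concentrated module; see also \cite{Nak09}.
Inequality \eqref{eq:subharmonic} is well known (see \cite[Section 7]{CB} and
\cite[Appendix A]{CGGS}), and we combine it with the usual maximum principle on
a graph. Arguments avoiding the ADE classification were given for $r=1$ in
\cite{CGGS2}. Proposition~\ref{prop:local} is modelled on Gabriel's description
of a quotient category by closed objects \cite{Gab}, and adjoints of this kind
are used for quiver representations in \cite{CGGS,CGGS2}.
Corollary~\ref{cor:equivariant} is due to Varagnolo and Vasserot \cite{VV}. What
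we add is the identification of stability with saturation, and the observation
that it suffices for the theorem.

\subsection*{Conventions}
The ground field is $\C$. We write $L=\C^2$ for the given representation of
$\Gamma$, with basis $e_1,e_2$ and coordinates $x,y$. Note that $\bigwedge^2L$
is trivial. We put
\[
A=\C[x,y],\qquad R=A^\Gamma,\qquad \m=(x,y)\subset A,\qquad
\av=\frac1{|\Gamma|}\sum_{g\in\Gamma}g,
\]
and view $\C$ as the $A$-module $A/\m$. The line $l_\infty$ is cut out by a third,
$\Gamma$-invariant, coordinate $z$, and $\shf E(d)$ means
$\shf E(d\,l_\infty)$. Framed sheaves on $\P^2$ are defined as on $\X$, with
$l_\infty$ in place of $d_\infty$. For an equivariant framed sheaf the framing
must be equivariant, with $\Gamma$ acting trivially on $\C^r$. Isomorphisms of
framed sheaves preserve the framing. (Allowing them to scale it gives the same
isomorphism classes.) Vectors are compared entry by entry.

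\section{Preliminaries}\label{sec:prelim}

We first recall the quiver variety, and then describe its points in terms of
stable modules.

\subsection{Modules for the framed McKay quiver}
Let $\rho_0,\dots,\rho_m$ be the irreducible representations of $\Gamma$, where
$\rho_0$ is trivial, and put $\delta_k=\dim\rho_k$. The McKay quiver has
vertices $0,\dots,m$ and $c_{kh}=\dim\Hom_\Gamma(\rho_k,\rho_h\otimes L)$ arrows
from $k$ to $h$. As $L$ is self-dual and faithful, $c_{kh}=c_{hk}$ and the
quiver is connected. Counting dimensions in $\rho_k\otimes L$ gives
\begin{equation}\label{eq:harmonic}
2\delta_k=\sum_h c_{kh}\delta_h .
\end{equation}
Add a vertex $\infty$, joined to $0$ by $r$ arrows in each direction, and let
$\Pi$ be the preprojective algebra of the resulting quiver.

By a \emph{module} we mean a finite-dimensional $\Pi$-module $M$ with
$\dim M_\infty\le1$. We write $v_k=\dim M_k$ and $\mathbf v=(v_0,\dots,v_m)$. We
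always use the standard description of modules by equivariant linear algebra
(see \cite[Section 2]{VV} and \cite[Section 1]{CB}). Put
$V=\bigoplus_{k=0}^m M_k\otimes\rho_k$ and $W=M_\infty^{\oplus r}$, so that $W$
is $0$ or $\C^r$, with trivial $\Gamma$-action. A module is then a tuple
$(V,W,B,i,j)$ with equivariant maps
\[
B=B_1\otimes e_1+B_2\otimes e_2\colon V\to V\otimes L,\qquad
i\colon W\to V,\qquad j\colon V\to W
\]
satisfying $[B_1,B_2]+ij=0$. A submodule is a pair $(V',W')$ preserved by these
maps, where $V'\subset V$ is a subrepresentation and $W'$ is $0$ or $W$.
Isomorphisms act on $W$ by a scalar, which we may take to be $1$. The relation
says that
\begin{equation}\label{eq:fibre}
V\xrightarrow{\ \alpha\ }(V\otimes L)\oplus W\xrightarrow{\ \beta\ }V,
\qquad
\alpha=\begin{pmatrix}B_1\\B_2\\j\end{pmatrix},\quad
\beta=\begin{pmatrix}-B_2&B_1&i\end{pmatrix},
\end{equation}
is a complex of $\Gamma$-representations.

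We call $M$ \emph{cyclic} if $W=\C^r$ and $i(W)$ generates $V$ under $B_1,B_2$.
The subspace so generated is $\Gamma$-invariant, so a module with $W=\C^r$ is
cyclic exactly when no proper submodule contains $W$. Let
$S_k=(\rho_k,0,0,0,0)$ be the vertex simple at $k$. Then $S_k$ is a submodule of
$M$ if and only if $\rho_k$ occurs in $\ker\alpha$, and it is a quotient of $M$
if and only if $\rho_k$ occurs in $\coker\beta$.

\subsection{The stability parameter}
Put
\[
\theta_0(M)=v_0-n\dim M_\infty .
\]
A module $M$ with $\theta_0(M)=0$ is \emph{semistable} if $\theta_0(M')\ge0$ for
all submodules $M'$. It is \emph{stable} if, in addition, $M\neq0$ and the
inequality is strict for $0\ne M'\ne M$. In this paper both words always refer
to $\theta_0$. The quiver variety $\M_{\theta_0}(r,n\delta)$ is the reduced GIT
quotient, at $\theta_0$, of the space of modules with $W=\C^r$ and
$\mathbf v=n\delta$. We need only one fact about it.

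\begin{theorem}[{King \cite[Sections 3 and 4]{King}}]\label{thm:king}
The closed points of $\M_{\theta_0}(r,n\delta)$ are the isomorphism classes of
modules with $W=\C^r$ and $\mathbf v=n\delta$ that are direct sums of stable
modules. The summands are unique up to isomorphism and order. A semistable
module represents the sum of the stable factors of its Jordan--H\"older
filtration.
\end{theorem}

\subsection{Stable modules}
The modules $S_1,\dots,S_m$ are stable. All other stable modules obey a bound.

\begin{lemma}\label{lem:bound}
A stable module not isomorphic to any of $S_1,\dots,S_m$ satisfies
$\mathbf v\le v_0\delta$. In particular, $S_1,\dots,S_m$ are the only stable
modules with $W=0$ and $v_0=0$.
\end{lemma}

\begin{proof}
Let $k\ne0$. Since $\theta_0(S_k)=0$, stability prevents $S_k$ from being a
submodule or a quotient. So on the $\rho_k$-isotypic part of \eqref{eq:fibre},
$\alpha$ is injective and $\beta$ is surjective. As $\rho_k$ does not occur in
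$W$, we get
\begin{equation}\label{eq:subharmonic}
2v_k\le\sum_h c_{kh}v_h\qquad(k\ne0).
\end{equation}
Let $\lambda=\max_k v_k/\delta_k$. The vector $\mathbf u=\lambda\delta-\mathbf v$
is nonnegative and has a zero entry. By \eqref{eq:harmonic} and
\eqref{eq:subharmonic}, $\sum_h c_{kh}u_h\le2u_k$ for $k\neq0$. Hence if
$\mathbf u$ vanishes at a vertex $k\ne0$, it vanishes at all neighbours of $k$.
Following a path to the vertex $0$, we find $u_0=0$. Thus $\lambda=v_0$.
\end{proof}

Let $Z_{r,n}$ be the set of isomorphism classes of stable modules with $W=\C^r$.
These have $v_0=n$, and we impose no condition on the other entries of
$\mathbf v$.

\begin{corollary}\label{cor:points}
There is a bijection
\[
Z_{r,n}\longrightarrow\M_{\theta_0}(r,n\delta)(\C),\qquad
M\longmapsto M\oplus\bigoplus_{k\ne0}S_k^{\oplus(n\delta_k-v_k)} .
\]
\end{corollary}

\begin{proof}
The exponents are nonnegative by Lemma~\ref{lem:bound}, so the map is defined.
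A direct sum as in Theorem~\ref{thm:king} has exactly one stable summand $M$
with $W\ne0$, and this summand has $v_0=n$. The others therefore have $W=0$ and
$v_0=0$. By Lemma~\ref{lem:bound} they are among $S_1,\dots,S_m$, and their
multiplicities are determined by the dimension vector. So taking the summand $M$
is an inverse map.
\end{proof}

\begin{corollary}\label{cor:criterion}
A module $M$ with $W=\C^r$ and $v_0=n$ is stable if and only if it is cyclic and
$\Gamma$ acts trivially on $\ker\alpha$.
\end{corollary}

\begin{proof}
A submodule $M'$ has $\theta_0(M')=v_0'-n\le0$ if $W'=W$, and
$\theta_0(M')=v_0'$ if $W'=0$. So $M$ is stable exactly when it is cyclic and
has no nonzero submodule with $W'=0$ and $v_0'=0$. A minimal such submodule is
simple, hence stable, hence one of $S_1,\dots,S_m$ by Lemma~\ref{lem:bound}.
Finally, $M$ contains none of $S_1,\dots,S_m$ exactly when $\ker\alpha$ contains
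none of $\rho_1,\dots,\rho_m$.
\end{proof}

\section{Sheaves on the quotient of the projective plane}\label{sec:stack}

Here we put sheaves on $\X$ and equivariant sheaves on $\P^2$ into a common
form.

The group $\Gamma$ acts freely on $\C^2\smallsetminus o$. Taking invariants is
therefore an equivalence from equivariant coherent sheaves on
$\C^2\smallsetminus o$ to coherent sheaves on
$U=(\C^2\smallsetminus o)/\Gamma$ \cite[Section 12, Theorem 1]{Mum}. We refer to
this fact as \emph{descent}.

The stack $\X$ is covered by $[(\P^2\smallsetminus o)/\Gamma]$ and $\Spec R$,
which meet in $U$. A coherent sheaf on $\X$ is thus a triple
$(\shf G,N,\iota)$, where $\shf G$ is an equivariant coherent sheaf on
$\P^2\smallsetminus o$, $N$ is a finitely generated $R$-module, and $\iota$
identifies the sheaves that $\shf G$ and $N$ induce on $U$. By descent, an
equivariant coherent sheaf $\shf E$ on $\P^2$ is likewise a triple
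$(\shf G,E,\iota)$, where $E=\shf E(\C^2)$ is a finitely generated equivariant
$A$-module, and $\iota$ identifies the sheaves that $\shf G$ and $E^\Gamma$
induce on $U$. We obtain an exact functor
\[
D(\shf G,E,\iota)=(\shf G,E^\Gamma,\iota).
\]
On either side, a triple is torsion-free when its first two entries are. The
rank, a framing, and twisting by the ideal sheaf of the boundary involve only
$\shf G$.

\begin{lemma}\label{lem:cohomology}
For every equivariant coherent sheaf $\shf E$ on $\P^2$,
\[
H^1(\X,D(\shf E)\otimes\shf I_{d_\infty})\cong H^1(\P^2,\shf E(-1))^\Gamma .
\]
\end{lemma}

\begin{proof}
We have $D(\shf E)\otimes\shf I_{d_\infty}=D(\shf E(-1))$, and $D$ is the direct
image along $q\colon[\P^2/\Gamma]\to\X$. Over one chart $q$ is an isomorphism,
and over the other it is $[\Spec A/\Gamma]\to\Spec R$. Since taking invariants
is exact, coherent sheaves have no higher direct images under $q$, and
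cohomology on $[\P^2/\Gamma]$ is the invariant part of cohomology on $\P^2$.
\end{proof}

\section{Saturated sheaves}\label{sec:saturated}

We now single out one equivariant lift of each framed sheaf on $\X$. This is a
question about modules over $R\subset A$.

\begin{definition}
A finitely generated torsion-free equivariant $A$-module $E$ is
\emph{saturated} if $\Gamma$ acts trivially on $\Ext^1_A(\C,E)$. A torsion-free
equivariant coherent sheaf $\shf E$ on $\P^2$ is \emph{saturated} if
$\shf E(\C^2)$ is.
\end{definition}

For an $R$-module $N$, put
\[
N^\sharp=\Hom_R(A,N).
\]
This is an equivariant $A$-module, with $(sf)(t)=f(st)$ and
$(gf)(t)=f(g^{-1}t)$ for $s,t\in A$ and $g\in\Gamma$.

\begin{proposition}\label{prop:local}
The functors $E\mapsto E^\Gamma$ and $N\mapsto N^\sharp$ are inverse
equivalences between saturated $A$-modules and finitely generated torsion-free
$R$-modules.
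\end{proposition}

\begin{proof}
Both functors preserve finite generation, because $A$ is finite over the
noetherian ring $R$. Both preserve torsion-freeness over $R$. For an $A$-module
this is the same as torsion-freeness over $A$, since any $0\neq s\in A$ divides
the nonzero invariant $\prod_g gs$.

An element $f\in N^\sharp$ is invariant if and only if
$f(t)=f(\av t)=\av(t)f(1)$ for all $t$. So $f\mapsto f(1)$ is a natural
isomorphism $(N^\sharp)^\Gamma\cong N$.

Next we show that $N^\sharp$ is saturated. The sequence $0\to\m\to A\to\C\to0$
and the adjunction $\Hom_A(-,N^\sharp)=\Hom_R(-,N)$ give an equivariant
isomorphism
\[
\Ext^1_A(\C,N^\sharp)\cong\coker\bigl(\Hom_R(A,N)\to\Hom_R(\m,N)\bigr).
\]
For $f\in\Hom_R(\m,N)$ and $g\in\Gamma$, the map $gf-f$ is
$t\mapsto f(g^{-1}t-t)$. This formula defines an $R$-linear map on all of $A$,
because $g^{-1}t-t$ always vanishes at $o$. So $gf-f$ is zero in the cokernel,
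as required.

Finally, let $E$ be saturated, and consider the natural equivariant $A$-linear
map
\[
\eta\colon E\to(E^\Gamma)^\sharp,\qquad \eta(e)(t)=\av(te).
\]
It is an isomorphism on invariants, since $\eta(e)(1)=e$ for $e\in E^\Gamma$. By
descent it is an isomorphism away from $o$. As $E$ is torsion-free, $\eta$ is
injective. Its cokernel $T$ has finite length, is supported at $o$, and has
$T^\Gamma=0$. Since $(E^\Gamma)^\sharp$ is torsion-free, the connecting map
\[
\Hom_A(\C,T)\to\Ext^1_A(\C,E)
\]
is injective. Hence $\Gamma$ acts trivially on the socle $\Hom_A(\C,T)$ of $T$.
The socle then lies in $T^\Gamma=0$, and so $T=0$.
\end{proof}

\begin{corollary}\label{cor:lift}
The functor $D$ induces a bijection from the isomorphism classes of saturated
equivariant framed sheaves $\shf E$ on $\P^2$ with
$\dim H^1(\P^2,\shf E(-1))^\Gamma=n$ onto $Y_{r,n}$. Its inverse takes
$\shf F=(\shf G,N,\iota)$ to $\shf F^\sharp=(\shf G,N^\sharp,\iota)$.
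\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:local} to the middle entry of each triple. This
leaves $\shf G$, and so the rank and the framing, unchanged. The conditions on
$H^1$ correspond by Lemma~\ref{lem:cohomology}.
\end{proof}

\begin{example}
An invariant ideal $I\subset A$ has $\Ext^1_A(\C,I)\cong\Hom_A(\C,A/I)$. In
particular $\m$ is saturated, so it is the saturated lift of $N=\m\cap R$. For
$\Gamma=\{\pm1\}$, the pullback of $N$ modulo torsion is instead $\m^2$. The
quotients $A/\m$ and $A/\m^2$ have dimension vectors $(1,0)$ and $(1,2)$, while
the lifts with dimension vector $\delta=(1,1)$ form the projective line of
ideals strictly between $\m^2$ and $\m$.
\end{example}

\section{Proof of the main theorem}\label{sec:proof}

It remains to match stable modules with saturated sheaves.

\subsection{The ADHM bijection}
An \emph{ADHM datum} is a tuple $M=(V,W,B,i,j)$ as in Section~\ref{sec:prelim},
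but with no $\Gamma$-action. It defines a complex $C_M$ on $\P^2$, in degrees
$-1,0,1$:
\begin{gather*}
\OO(-1)\otimes V\xrightarrow{\ a\ }\OO\otimes\bigl((V\otimes L)\oplus W\bigr)
\xrightarrow{\ b\ }\OO(1)\otimes V,\\
a=\begin{pmatrix}zB_1-x\\zB_2-y\\zj\end{pmatrix},\qquad
b=\begin{pmatrix}-(zB_2-y)&zB_1-x&zi\end{pmatrix}.
\end{gather*}
Put $\shf E_M=\ker b/\operatorname{im}a$. On $l_\infty$ the complex is the direct
sum of $\OO\otimes W$ and an exact Koszul complex, and this identifies
$\shf E_M|_{l_\infty}$ with $\OO_{l_\infty}\otimes W$.

\begin{theorem}[{\cite[Theorem 2.1 and Section 2.1]{NakBook}}]\label{thm:adhm}
For a cyclic ADHM datum $M$, the sheaf map $a$ is injective, $b$ is surjective,
and $\shf E_M$ is a framed sheaf. The assignment $M\mapsto\shf E_M$ is a
bijection from cyclic ADHM data, up to isomorphisms that are the identity on
$W$, to isomorphism classes of framed sheaves on $\P^2$.
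\end{theorem}

In \cite{NakBook} framed sheaves are assumed to be locally free near $l_\infty$.
This is automatic, as their fibre dimension along $l_\infty$ equals their rank.

If $M$ is a module, then $C_M$, $\shf E_M$ and the framing are equivariant.
Passing to fixed points gives the following case of \cite[Theorem 1]{VV}.

\begin{corollary}\label{cor:equivariant}
The assignment $M\mapsto\shf E_M$ is a bijection between isomorphism classes of
cyclic modules and of equivariant framed sheaves on $\P^2$.
\end{corollary}

\begin{proof}
The objects in Theorem~\ref{thm:adhm} have no nontrivial automorphisms. For ADHM
data this follows from cyclicity. If $\psi$ is an automorphism of a framed sheaf
$\shf E$, then $\psi-1$ maps $\shf E$ into $\shf E(-1)$. A map
$\shf E\to\shf E(-d)$ with $d\ge1$ restricts to zero on $l_\infty$, where
$\shf E$ is trivial, so it factors through $\shf E(-d-1)$. By Krull's
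intersection theorem $\psi-1$ vanishes near $l_\infty$, and hence everywhere, as
$\shf E$ is torsion-free.

For $g\in\Gamma$, let $M^g$ be the datum $M$ with $B$ replaced by
$(1\otimes g^{-1})B$. Since $\det g=1$, the map $(1\otimes g)\oplus1_W$ in
degree $0$ and the identity in degrees $\pm1$ form an isomorphism
$C_{M^g}\to g^*C_M$. Thus $\shf E_{M^g}\cong g^*\shf E_M$ as framed sheaves, and
Theorem~\ref{thm:adhm} matches the $\Gamma$-fixed isomorphism classes on the two
sides.

An equivariant structure is a family of isomorphisms $M\cong M^g$, respectively
$\shf E\cong g^*\shf E$, satisfying the cocycle condition. As there are no
automorphisms, such isomorphisms are unique if they exist, they satisfy the
cocycle condition, and every isomorphism of the underlying objects respects
them. So on both sides the fixed classes are the isomorphism classes of
equivariant objects.
\end{proof}

\subsection{Stability and saturation}
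Both conditions in Corollary~\ref{cor:lift} can be read off from $C_M$.

\begin{lemma}\label{lem:dictionary}
Let $M$ be a cyclic module and put $E=\shf E_M(\C^2)$. As representations of
$\Gamma$,
\[
H^1(\P^2,\shf E_M(-1))\cong V\qquad\text{and}\qquad
\Ext^1_A(\C,E)\cong\ker\alpha .
\]
\end{lemma}

\begin{proof}
The complex $C_M(-1)$ is quasi-isomorphic to $\shf E_M(-1)$. Its terms in
degrees $-1$ and $0$ are sums of copies of $\OO(-2)$ and $\OO(-1)$, which have no
cohomology. Its term in degree $1$ is $\OO\otimes V$. This gives the first
isomorphism.

For the second, take sections over $\C^2$ and let $P=\ker b$. As $b$ is
surjective, $P$ is a direct summand of $A\otimes((V\otimes L)\oplus W)$, and
\[
0\to A\otimes V\xrightarrow{\ a\ }P\to E\to0
\]
is a projective resolution. For a projective equivariant $A$-module $Q$, the
Koszul resolution of $\C$ gives $\Ext^1_A(\C,Q)=0$ and
$\Ext^2_A(\C,Q)\cong Q/\m Q$. The last isomorphism is natural in $Q$, and it is
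equivariant because $\bigwedge^2L$ is trivial. The long exact sequence therefore
gives
\[
\Ext^1_A(\C,E)\cong\ker(V\to P/\m P).
\]
Since $P$ is a direct summand, $P/\m P$ embeds in $(V\otimes L)\oplus W$. The
resulting map on $V$ is $a$ evaluated at $o=[0:0:1]$, which is $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:points}, $\M_{\theta_0}(r,n\delta)(\C)$ is in bijection
with $Z_{r,n}$. By Corollary~\ref{cor:criterion}, $Z_{r,n}$ consists of the
classes of cyclic modules for which $\dim V^\Gamma=n$ and $\Gamma$ acts
trivially on $\ker\alpha$. By Corollary~\ref{cor:equivariant} and
Lemma~\ref{lem:dictionary}, $M\mapsto\shf E_M$ identifies these with the classes
of saturated equivariant framed sheaves satisfying
$\dim H^1(\P^2,\shf E(-1))^\Gamma=n$. By Corollary~\ref{cor:lift}, $D$
identifies those with $Y_{r,n}$.
\end{proof}

Explicitly, a point whose stable summand with $W\neq0$ is $M$ goes to
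$D(\shf E_M)$. In the other direction, $\shf F$ goes to the ADHM datum of
$\shf F^\sharp$, completed to dimension $n\delta$ by adding vertex simples.

\subsection{Comparison with Gammelgaard's map}
The bijection can be evaluated on any representative of a point. This is not
needed for Theorem~\ref{thm:main}, but it shows that we have recovered the map
of \cite[Section 5]{Gam}, which is defined as $D(\shf E_M)$ for a cyclic
representative $M$.

\begin{proposition}\label{prop:compare}
Let $M$ be a semistable module with $W=\C^r$ and $\mathbf v=n\delta$. The
bijection sends the point represented by $M$ to $D(\shf E_M)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:king} and Corollary~\ref{cor:points}, there are submodules
$M''\subset M'\subset M$ such that $M'/M''$ is the element of $Z_{r,n}$ attached
to this point, while $M''$ and $M/M'$ are iterated extensions of
$S_1,\dots,S_m$. The only cohomology sheaf of the Koszul complex $C_{S_k}$ is
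$\OO_o\otimes\rho_k$, and $D$ annihilates it for $k\ne0$. Since $M\mapsto D(C_M)$
is exact, the maps
\[
D(C_{M'/M''})\longleftarrow D(C_{M'})\longrightarrow D(C_M)
\]
are quasi-isomorphisms. They are the identity on $W$, so
$D(\shf E_{M'/M''})\cong D(\shf E_M)$ as framed sheaves.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} L.~Bertsch and S.~Gammelgaard,
\emph{Quiver schemes for nongeneric stability and cornering},
arXiv:2505.12156.

\bibitem{Craw} A.~Craw,
\emph{Orbifold Quot schemes via the Le Bruyn--Procesi theorem},
arXiv:2407.18740.

\bibitem{CGGS} A.~Craw, S.~Gammelgaard, \'A.~Gyenge and B.~Szendr\H{o}i,
\emph{Punctual Hilbert schemes for Kleinian singularities as quiver varieties},
Algebr. Geom. \textbf{8} (2021), 680--704.

\bibitem{CGGS2} A.~Craw, S.~Gammelgaard, \'A.~Gyenge and B.~Szendr\H{o}i,
\emph{Quot schemes for Kleinian orbifolds},
SIGMA \textbf{17} (2021), 099.

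\bibitem{CY} A.~Craw and R.~Yamagishi,
\emph{Hilbert schemes of points on canonical surfaces},
arXiv:2607.08913.

\bibitem{CB} W.~Crawley-Boevey,
\emph{Geometry of the moment map for representations of quivers},
Compositio Math. \textbf{126} (2001), 257--293.

\bibitem{Gab} P.~Gabriel,
\emph{Des cat\'egories ab\'eliennes},
Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem{Gam} S.~Gammelgaard,
\emph{Quiver varieties and framed sheaves on compactified Kleinian
singularities}, arXiv:2306.09054.

\bibitem{Gam2} S.~Gammelgaard,
\emph{Moduli spaces of framed sheaves on compactified Kleinian singularities},
arXiv:2312.05960.

\bibitem{GG} S.~Gammelgaard and \'A.~Gyenge,
\emph{Noncommutative projective partial resolutions and quiver varieties},
arXiv:2406.00709.

\bibitem{King} A.~D.~King,
\emph{Moduli of representations of finite-dimensional algebras},
Quart. J. Math. Oxford (2) \textbf{45} (1994), 515--530.

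\bibitem{Mum} D.~Mumford,
\emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{Nak94} H.~Nakajima,
\emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras},
Duke Math. J. \textbf{76} (1994), 365--416.

\bibitem{NakBook} H.~Nakajima,
\emph{Lectures on Hilbert schemes of points on surfaces},
University Lecture Series 18, American Mathematical Society, 1999.

\bibitem{Nak09} H.~Nakajima,
\emph{Quiver varieties and branching},
SIGMA \textbf{5} (2009), 003.

\bibitem{VV} M.~Varagnolo and E.~Vasserot,
\emph{On the $K$-theory of the cyclic quiver variety},
Internat. Math. Res. Notices (1999), no.~18, 1005--1028.

\end{thebibliography}
\end{document}
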